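\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Mminus}{\mathcal M^-_{\lambda,\Lambda}}
\newcommand{\ThetaU}{\underline\Theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\detp}{\operatorname{det}_+}
\newcommand{\osc}{\operatorname{osc}}

\title[A short proof of sharp Hessian integrability]
{A short proof of sharp Hessian integrability for fully nonlinear elliptic supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35B65, 35D40}
\keywords{Viscosity supersolutions, Hessian integrability, Pucci operators, area formula}

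\begin{document}

\begin{abstract}
Nascimento and Teixeira recently proved that the optimal exponent in the planar $W^{2,\eps}$ estimate for supersolutions with ellipticity ratio $\kappa$ is
\[
 \eps_2(\kappa)=\frac{2}{\kappa+1},
\]
as conjectured by Armstrong, Silvestre, and Smart. They deduced this, and the value of $\eps_3(\kappa)$ for $\kappa\le4$, from an explicit lower bound valid in every dimension. We give a short proof of that bound. The area formula is applied on one fixed contact set and averaged over the opening of the paraboloids, and the averaged Jacobian is at most one. No iteration or absorption is needed, and for $\kappa>1$ the weak-type estimate follows at the critical exponent itself. An independent final section shows that the bound is optimal for all dimensions and all ellipticity ratios.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The optimal exponent}

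A bounded supersolution of a uniformly elliptic equation can be touched from below by a paraboloid at almost every point, and a small power of the required opening is integrable. This $W^{2,\eps}$ estimate goes back to Lin \cite{Lin} and, in the viscosity setting, to Caffarelli \cite{Caffarelli,CC}. Armstrong, Silvestre, and Smart \cite{ASS} used it to bound the dimension of the singular set of solutions, and asked for the best exponent. Lower bounds polynomial in the ellipticity ratio were found by Le \cite{Le} and Mooney \cite{Mooney}, and improved by Nascimento and Teixeira \cite{NT23,NT25}.

To state the problem, fix $n\ge2$ and $0<\lambda\le\Lambda$, and write $\kappa=\Lambda/\lambda$. For a symmetric matrix $M$ with eigenvalues $\mu_i$, let
\[
 \Mminus(M)=\lambda\sum_{\mu_i>0}\mu_i+\Lambda\sum_{\mu_i<0}\mu_i .
\]
By a \emph{supersolution} we mean a function $u\in C(\overline B_1)$ with $\Mminus(D^2u)\le0$ in $B_1\subset\Rn$ in the viscosity sense. That is, $\Mminus(D^2\varphi(x))\le0$ whenever a $C^2$ function $\varphi$ touches $u$ from below locally at $x\in B_1$. Let $\ThetaU_u(x)\in[0,\infty]$ be the infimum of the numbers $a\ge0$ for which some $\xi\in\Rn$ satisfies
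\[
 u(x')\ge u(x)+\xi\cdot(x'-x)-\frac a2|x'-x|^2\qquad\text{for all }x'\in B_1.
\]
The function $\ThetaU_u$ is lower semicontinuous. The exponent $\eps_n(\kappa)$ is the supremum of those $q>0$ for which all supersolutions obey
\begin{equation}\label{eq:strong}
 \int_{B_{1/2}}\ThetaU_u^{\,q}\dd x\le C(n,\kappa,q)\,\|u\|_{L^\infty(B_1)}^q .
\end{equation}
Examples made of truncated radial profiles show that
\begin{equation}\label{eq:upper}
 \eps_n(\kappa)\le\frac{n}{(n-1)\kappa+1};
\end{equation}
see \cite[Remark~3.3]{ASS} for $n=2$ and \cite[Theorem~1]{NT23} for $n\ge3$. Equality in the plane was conjectured in \cite[Conjecture~3.4]{ASS} and proved by Nascimento and Teixeira in \cite{NT26}. The purpose of this paper is to give a much shorter proof of the main theorems of \cite{NT26}.

\subsection{One contact set instead of a family of shells}

The proof in \cite{NT26} follows the contact set as the opening grows. It estimates the shell of new contacts between the openings $a$ and $\rho a$, which requires Mooney's lemmas on separation of contacts and expansion of vertices. It then integrates in $a$, proves a contraction for large $\rho$, treats the incomplete last shell, and absorbs one side of the resulting inequality into the other.

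We keep a single contact set $A$, that of opening $t$, and do not ask at which opening a point entered it. Paraboloids of any smaller opening $a$ also land in $A$, and their vertices fill almost the whole ball. After a standard regularization $w$ of $u$, the area formula therefore gives
\[
 \Bigl(1-\frac8a\Bigr)^n|B_1|\le\int_A\detp\Bigl(I+\frac{D^2w}a\Bigr)\dd x
 \qquad(8<a<t).
\]
Here $\detp N=\det N$ if $N\ge0$, and $\detp N=0$ otherwise. Neither $A$ nor $w$ depends on $a$. For a given $a$ the integrand may exceed one. However, up to the critical value of $p$, its mean with respect to the probability measure $pt^{-p}a^{p-1}\dd a$ on $(0,t)$ is at most one. Averaging thus yields $|A|\ge(1-Ct^{-p})|B_1|$, which is the desired estimate.

Several ingredients are borrowed. Integration over the opening, the kernels \eqref{eq:kernel}, the bound of the Jacobian by these kernels, and the computation of their exponents come from \cite{NT26}. Sliding paraboloids is the method of Cabr\'e \cite{Cabre} and Savin \cite{Savin}. The concave cap and the envelope are used as in \cite{Mooney}, and the regularization is of Lasry--Lions type \cite{LL}. The area inequality above is a form of \v Sver\'ak's theorem \cite{Sverak} that $\detp$ is quasiconvex on symmetric matrices. Integrating truncated determinants against a power of the parameter is a device from the study of Burkholder's functional \cite{BMS}, recently applied with exponents larger than one in \cite{Guerra,MTY,CTW}. In \cite{MTY} a truncated integral is also controlled by a single change of sign, as in our Lemma~\ref{lem:mean}. What is new here is that the average over a fixed contact set gives the tail bound directly.

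\subsection{The results in dimensions two and three}

The following two statements are Theorems~1.1 and~1.2 of \cite{NT26}.

\begin{theorem}[The plane]\label{thm:plane}
For all $\kappa\ge1$, one has $\eps_2(\kappa)=2/(\kappa+1)$.
\end{theorem}

\begin{theorem}[Three dimensions]\label{thm:three}
For $n=3$, estimate \eqref{eq:strong} holds for $0<q<\underline p_3(\kappa)$, where
\begin{equation}\label{eq:p3}
 \underline p_3(\kappa)=
 \begin{cases}
 \dfrac{3}{2\kappa+1},&1\le\kappa\le4,\\[2ex]
 \dfrac{\kappa+10-\sqrt{\kappa^2+20\kappa+4}}{2(\kappa+2)},&\kappa>4.
 \end{cases}
\end{equation}
Hence $\underline p_3(\kappa)\le\eps_3(\kappa)\le3/(2\kappa+1)$, and the two bounds agree for $1\le\kappa\le4$.
\end{theorem}

\subsection{The general estimate}

For $1\le r\le n-1$ and $0\le p<1$, put
\begin{equation}\label{eq:kernel}
 P_r(z)=(1-z)^r\Bigl(1+\frac{\kappa r}{n-r}z\Bigr)^{n-r},
 \qquad
 \mathcal I_r(p)=\int_0^1z^{-p}P_r'(z)\dd z .
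\end{equation}
When $\kappa>1$, the function $\mathcal I_r$ has exactly one zero $p_{n,r}(\kappa)$ in $(0,1)$; see Lemma~\ref{lem:sign}. We set $p_{n,r}(1)=1$ and $\underline p_n(\kappa)=\min_rp_{n,r}(\kappa)$.

\begin{theorem}[Tail estimate in every dimension]\label{thm:general}
Let $0<p<1$ and $p\le\underline p_n(\kappa)$. Every supersolution $u$ satisfies
\begin{equation}\label{eq:weak}
 \bigl|\{x\in B_{1/2}:\ThetaU_u(x)>t\osc_{B_1}u\}\bigr|\le\frac{8n|B_1|}{1-p}\,t^{-p}
 \qquad(t>0).
\end{equation}
In particular, \eqref{eq:strong} holds for $0<q<\underline p_n(\kappa)$, and $\eps_n(\kappa)\ge\underline p_n(\kappa)$.
\end{theorem}

The last sentence is \cite[Theorem~1.3]{NT26}. For $\kappa>1$, inequality \eqref{eq:weak} also covers the endpoint $p=\underline p_n(\kappa)$, which is not reached there. Apart from elementary facts about convex functions, the proof uses only Rademacher's theorem and the area formula for Lipschitz maps \cite[Chapter~3]{EG}.

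As a complement, we close the gap left in Theorem~\ref{thm:three} and in higher dimensions.

\begin{theorem}[Optimality]\label{thm:sharp}
For all $n\ge2$ and $\kappa\ge1$, one has $\eps_n(\kappa)=\underline p_n(\kappa)$.
\end{theorem}

\subsection{Plan of the paper}

Section~\ref{sec:contact} constructs the contact set and proves the area inequality. Section~\ref{sec:average} averages it and proves Theorem~\ref{thm:general}. Theorems~\ref{thm:plane} and~\ref{thm:three} follow in Section~\ref{sec:low} by evaluating the exponents and quoting \eqref{eq:upper}, as in \cite{NT26}. Section~\ref{sec:high} proves Theorem~\ref{thm:sharp}. It is not needed for the other three theorems, although it also reproves \eqref{eq:upper}.

\section{The contact set and the area inequality}\label{sec:contact}

Throughout this section, $u$ is a supersolution with $0\le u\le1$, and $t>8$ is fixed.

\subsection{Localization and regularization}

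For an integer $j\ge16$, define on $\Rn$
\[
 u_j(x)=\min_{x'\in\overline B_1}\bigl\{u(x')+j|x-x'|^2\bigr\},
 \qquad \psi(x)=2-4|x|^2,
 \qquad v=\min\{u_j,\psi\}.
\]
We have $u_j\ge0$ everywhere and $u_j\le u\le1$ in $\overline B_1$. For $x\in\overline B_1$ the minimizer satisfies $|x-x'|\le j^{-1/2}\le1/4$, so $u_j(x)\to u(x)$. Moreover,
\[
 v=u_j\quad\text{in }B_{1/2},\qquad v=\psi\quad\text{outside }B_{3/4},
\]
and $v-j|x|^2$ is concave, being a minimum of concave functions.

Let $w$ be the largest function below $v$ on $\Rn$ such that $w+\frac t2|x|^2$ is convex. It exists because $-\frac t2|x|^2\le v$. The contact set is the compact set
\[
 A_j=\{x\in\overline B_1:w(x)=v(x)\}.
\]

\begin{lemma}[Properties of the envelope]\label{lem:envelope}
\leavevmode
\begin{enumerate}
\item The gradient of $w$ exists and is Lipschitz on $\Rn$.
\item $\Mminus(D^2w)\le0$ almost everywhere in $A_j$.
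\item If $x\in B_{1/2}$ lies in $A_j$ for infinitely many $j$, then $\ThetaU_u(x)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $h\in\Rn$, let $f(x)=\frac12\bigl(w(x+h)+w(x-h)\bigr)-j|h|^2$. Then $f+\frac t2|x|^2$ is convex, and $f\le v$ by the concavity of $v-j|x|^2$. Hence $f\le w$, and
\[
 -t|h|^2\le w(x+h)+w(x-h)-2w(x)\le2j|h|^2 .
\]
The mollifications of $w$ thus have uniformly bounded Hessians, which proves (1).

(2) By Rademacher's theorem, it suffices to consider $x\in A_j$ at which $\nabla w$ is differentiable. Let $\varphi$ be the second-order Taylor polynomial of $w$ at $x$, minus $\eta|\cdot-x|^2$ with $\eta>0$. It touches $v$ from below locally at $x$. If $v(x)=\psi(x)$, then $D^2\varphi\le-8I$. Otherwise $|x|<3/4$ and $v(x)=u(x')+j|x-x'|^2$ for some $x'\in B_1$. For small $h$,
\[
 \varphi(x+h)\le u_j(x+h)\le u(x'+h)+j|x-x'|^2,
\]
with equality at $h=0$, so a translate of $\varphi$ touches $u$ from below at $x'$. In both cases $\Mminus(D^2\varphi)\le0$. Let $\eta\to0$.

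(3) For each such $j$ we have $w(x)=u_j(x)$. With $\xi_j=\nabla w(x)$, the convexity of $w+\frac t2|\cdot|^2$ gives
\[
 u_j(x)+\xi_j\cdot(x'-x)-\frac t2|x'-x|^2\le w(x')\le u(x')\qquad(x'\in B_1).
\]
Testing with all $x'\in\partial B_{1/2}(x)$ shows that $|\xi_j|\le2+t/4$. Pass to the limit along a subsequence.
\end{proof}

\subsection{The vertex map}

\begin{lemma}[Area inequality]\label{lem:area}
For $8<a<t$,
\begin{equation}\label{eq:area}
 \Bigl(1-\frac8a\Bigr)^n|B_1|\le\int_{A_j}\detp\Bigl(I+\frac{D^2w}a\Bigr)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $|y|<1-8/a$. The convex function $\psi+\frac a2|\cdot-y|^2$ is smallest at the point $y/(1-8/a)\in B_1$. Since $v\le\psi$, with equality outside $B_1$, the function $v+\frac a2|\cdot-y|^2$ attains its minimum $m$ over $\Rn$ at some $x\in\overline B_1$. As $a<t$, the maximality of $w$ gives
\[
 m-\frac a2|\cdot-y|^2\le w\le v,\qquad\text{with equalities at }x.
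\]
Thus $x\in A_j$ and $y=\Phi(x)$, where $\Phi(x)=x+\nabla w(x)/a$. Moreover, $D\Phi(x)=I+D^2w(x)/a\ge0$ if this derivative exists.

Let $E$ be the set of points of $A_j$ at which $D\Phi$ either does not exist or is nonnegative. We have shown that $B_{1-8/a}\subset\Phi(E)$. Since $\Phi$ is Lipschitz, the area formula gives
\[
 |B_{1-8/a}|\le\int_E|\det D\Phi|\dd x=\int_{A_j}\detp D\Phi\dd x.\qedhere
\]
\end{proof}

\section{Averaging over the opening}\label{sec:average}

\subsection{The critical exponents}

The function $\log P_r$ is strictly concave on $[0,1)$, and
\[
 P_r(0)=1,\qquad P_r(1)=0,\qquad P_r'(0)=r(\kappa-1).
\]

\begin{lemma}[Sign of the critical integral]\label{lem:sign}
The number $p_{n,r}(\kappa)$ is well defined, and for $0<p<1$ the sign of $\mathcal I_r(p)$ is that of $p-p_{n,r}(\kappa)$.
\end{lemma}

\begin{proof}
If $\kappa=1$, then $P_r'<0$ on $(0,1)$, so $\mathcal I_r<0$. If $\kappa>1$, then $P_r'$ changes sign once in $(0,1)$, from positive to negative, at a point $z_*$. Hence $z_*^p\,\mathcal I_r(p)=\int_0^1(z_*/z)^pP_r'(z)\dd z$ is continuous and strictly increasing in $p$. It equals $-1$ at $p=0$ and tends to $+\infty$ as $p\uparrow1$.
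\end{proof}

\subsection{The mean Jacobian}

\begin{lemma}[The mean Jacobian is at most one]\label{lem:mean}
Let $0<p<1$ and $p\le\underline p_n(\kappa)$. If $\Mminus(M)\le0$, then
\[
 \int_0^tpa^{p-1}\detp\Bigl(I+\frac Ma\Bigr)\dd a\le t^p\qquad(t>0).
\]
\end{lemma}

\begin{proof}
Let $r$ be the number of negative eigenvalues of $M$. If $r=0$, then $M=0$. In that case, and also when $r=n$, we have $\detp(I+M/a)\le1$ and there is nothing to prove.

Otherwise, let $-s$ be the mean of the negative eigenvalues. The other $n-r$ eigenvalues have sum at most $\kappa rs$. If $I+M/a\ge0$, then $a\ge s$, and we may apply the inequality of arithmetic and geometric means to each of the two groups. Therefore
\[
 \detp\Bigl(I+\frac Ma\Bigr)\le\phi(a):=
 \begin{cases}0,&a\le s,\\ P_r(s/a),&a\ge s.\end{cases}
\]
It remains to show that
\[
 G(t):=\int_0^tpa^{p-1}\bigl(1-\phi(a)\bigr)\dd a\ge0 .
\]
By log-concavity, $\{z\in[0,1]:P_r(z)\ge1\}$ is an interval containing $0$. So $1-\phi$ changes sign at most once, from positive to negative, and $G\ge\min\{G(0),G(\infty)\}$. Now $G(0)=0$. Since $1-\phi(a)=O(1/a)$ and $p<1$, integration by parts and the substitution $z=s/a$ give
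\begin{equation}\label{eq:Ginfty}
 G(\infty)=\int_s^\infty a^p\phi'(a)\dd a=-s^p\,\mathcal I_r(p).
\end{equation}
This is nonnegative by Lemma~\ref{lem:sign}.
\end{proof}

\subsection{The tail estimate}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $u$ is not constant, and normalize it so that $\min u=0$ and $\max u=1$. We may also assume that $t>8$, since otherwise the right side of \eqref{eq:weak} exceeds $|B_1|$. Bernoulli's inequality gives
\[
 \int_8^tpa^{p-1}\Bigl(1-\frac8a\Bigr)^n\dd a
 \ge t^p-8^p-8np\int_8^\infty a^{p-2}\dd a
 \ge t^p-\frac{8n}{1-p}.
\]
Multiply \eqref{eq:area} by $pa^{p-1}$ and integrate over $8<a<t$. By Tonelli's theorem, Lemma~\ref{lem:envelope}(2), and Lemma~\ref{lem:mean},
\[
 \Bigl(t^p-\frac{8n}{1-p}\Bigr)|B_1|
 \le\int_{A_j}\int_0^tpa^{p-1}\detp\Bigl(I+\frac{D^2w}a\Bigr)\dd a\dd x
 \le t^p|A_j| .
\]
That is, $|B_1\setminus A_j|\le8n|B_1|t^{-p}/(1-p)$ for every $j$. By Lemma~\ref{lem:envelope}(3), each point of $B_{1/2}$ with $\ThetaU_u>t$ lies in $B_1\setminus A_j$ for all large $j$. Fatou's lemma yields \eqref{eq:weak}.

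Finally, given $0<q<\underline p_n(\kappa)$, choose $p$ strictly between these two numbers and integrate \eqref{eq:weak} against $qt^{q-1}\dd t$ over $t>1$. This gives \eqref{eq:strong}.
\end{proof}

\section{Dimensions two and three}\label{sec:low}

For $\kappa=1$ we have $\underline p_n(1)=1$, in agreement with both theorems. The bound $\eps_n(1)\le1$ is seen from the concave function $u=-|x_1|$: testing at the mirror image of $x$ in $\{x_1=0\}$ gives $\ThetaU_u(x)\ge1/|x_1|$. From now on, $\kappa>1$.

\subsection{The plane}

In any dimension, let $r=n-1$ and $p=n/((n-1)\kappa+1)$. Differentiation shows that
\[
 pa^{p-1}P_{n-1}\Bigl(\frac sa\Bigr)=\frac{\mathrm d}{\mathrm da}\Bigl[a^p\Bigl(1-\frac sa\Bigr)^n\Bigr];
\]
for $n=2$ this is equivalent to \cite[(5.4)]{NT26}. The function $G$ above is then $G(t)=t^p\bigl(1-(1-s/t)^n\bigr)$ for $t\ge s$. It tends to zero at infinity, so \eqref{eq:Ginfty} gives
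\begin{equation}\label{eq:last}
 p_{n,n-1}(\kappa)=\frac{n}{(n-1)\kappa+1}.
\end{equation}
In the plane $r=1$ is the only index, and hence $\underline p_2(\kappa)=2/(\kappa+1)$. Theorem~\ref{thm:plane} follows from Theorem~\ref{thm:general} and \eqref{eq:upper}.\qed

\subsection{Three dimensions}

By \eqref{eq:last}, $p_{3,2}(\kappa)=3/(2\kappa+1)$. For $r=1$, termwise integration of the derivative of $P_1(z)=(1-z)(1+\kappa z/2)^2$ gives
\[
 \mathcal I_1(p)=-\frac{R(p)}{4(1-p)(2-p)(3-p)},
\]
where $R(p)=(\kappa+2)^2p^2-(\kappa+2)(\kappa+10)p+24$. Both roots of $R$ are positive, so $p_{3,1}(\kappa)$ is the smaller one. This is the second expression in \eqref{eq:p3}. Furthermore,
\[
 R\Bigl(\frac3{2\kappa+1}\Bigr)=-\frac{6\kappa(\kappa-1)(\kappa-4)}{(2\kappa+1)^2}.
\]
By Lemma~\ref{lem:sign}, $p_{3,2}\le p_{3,1}$ exactly when $\kappa\le4$. This proves \eqref{eq:p3}, and Theorem~\ref{thm:three} follows from Theorem~\ref{thm:general} and \eqref{eq:upper}.\qed

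\section{Optimality in higher dimensions}\label{sec:high}

The examples below are staircase laminates, in the tradition of \cite{CFM}. Chen, Trudinger, and Wang \cite{CTW} use the same kind of stopped splitting of diagonal matrices, governed by a tridiagonal recursion, to show that their exponent in the Aleksandrov--Bakelman--Pucci estimate is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The case $\kappa=1$ was settled in Section~\ref{sec:low}. Let $\kappa>1$, fix $1\le r\le n-1$, and let $p_{n,r}(\kappa)<p<q<1$. By Theorem~\ref{thm:general}, it is enough to prove that $\eps_n(\kappa)\le q$.

\smallskip
\emph{Step 1: a recursion.} For $c>0$ and $r\le k\le n$, put $Q_k(z)=(1-z)^k(1+cz)^{n-k}$ and
\[
 h_k=-\int_0^1z^{-p}Q_k'(z)\dd z=1+p\int_0^1z^{-p-1}\bigl(1-Q_k(z)\bigr)\dd z .
\]
Then $h_k$ increases with $k$, and $h_n>0$. For $c=\kappa r/(n-r)$ we have $h_r=-\mathcal I_r(p)<0$. Fix a slightly smaller $c$ for which $h_r$ is still negative. For $r<k\le n$, with the last term omitted when $k=n$,
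\[
 zQ_k'=\frac{k}{1+c}(Q_k-Q_{k-1})+\frac{(n-k)c}{1+c}(Q_k-Q_{k+1}).
\]
Integration against $pz^{-p-1}\dd z$ gives
\begin{equation}\label{eq:recursion}
 -ph_k=\frac{k}{1+c}(h_{k-1}-h_k)+\frac{(n-k)c}{1+c}(h_{k+1}-h_k).
\end{equation}

\smallskip
\emph{Step 2: a random diagonal matrix.} Let $\delta>0$ be so small that $\rho=1/(1-\delta)$ satisfies $c\rho<\kappa r/(n-r)$. Start from $-I$ and proceed in rounds. After $N$ rounds, unless the process has stopped, the diagonal entries lie in $\{-a,ca\}$ with $a=\rho^N$. In the next round, replace the entries one at a time by a random element of $\{-\rho a,c\rho a\}$, preserving the mean. Thus a negative entry changes sign with probability $\delta/(1+c)$, and a positive entry with probability $c\delta/(1+c)$. Stop for good as soon as only $r$ entries are negative.

Every matrix occurring in this round has $r$ diagonal entries at most $-a$, and the others at most $c\rho a$. It therefore lies in the open cone $\mathcal K=\{\Mminus<0\}$. By monotonicity of $\Mminus$, so does the segment joining the two outcomes of each replacement.

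Let $k_N$ be the number of negative entries after $N$ rounds, with $k_N=r$ once the process has stopped. Condition on the first $N$ rounds, and suppose that $k_N=k>r$. In the next round, two or more signs change with probability $O(\delta^2)$. By \eqref{eq:recursion}, the conditional mean of $h_{k_{N+1}}$ is therefore $(1-p\delta)h_k+O(\delta^2)$, uniformly in $N$. Fix $\delta$ so small that this is at least $(1-q\delta)h_k\ge\rho^{-q}h_k$ for each $k$ with $h_k>0$. Taking positive parts and iterating, we get $\mathbb E\,h_{k_N}^+\ge\rho^{-qN}h_n$. Since $h_r^+=0$ and $h_k\le h_n$,
\begin{equation}\label{eq:survival}
 \mathbb P(k_N>r)\ge\rho^{-qN}.
\end{equation}
On this event, the matrix has the eigenvalue $-\rho^N$.

\smallskip
\emph{Step 3: realization by Hessians.} Suppose that a smooth function $u$ has $D^2u=M$ on a bounded open set $U$, and that a replacement of the $i$th entry splits $M$ as $\theta M'+(1-\theta)M''$. Let $\eta>0$. Choose a smooth $1$-periodic function $g$ such that $M+g''\,e_i\otimes e_i$ stays in the segment $[M',M'']$, and equals $M'$ and $M''$ on intervals of length $(1-\eta)\theta$ and $(1-\eta)(1-\theta)$. Choose $\chi\in C_c^\infty(U;[0,1])$ equal to one on an open set of measure at least $(1-\eta)|U|$.

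Add $\ell^{-2}\chi(x)g(\ell x_i)$ to $u$. The Hessian in $U$ becomes
\[
 M+\chi(x)g''(\ell x_i)\,e_i\otimes e_i+O(1/\ell).
\]
For large $\ell$, it lies in $\mathcal K$, and $u$ has changed by less than $\eta$. Moreover, the Hessian equals $M'$ and $M''$ on open subsets of $U$ of measure at least $(1-3\eta)\theta|U|$ and $(1-3\eta)(1-\theta)|U|$.

Begin with $u=-|x|^2/2$ and $U=B_{1/2}$, and carry out the finitely many splittings of the first $N$ rounds with $\eta$ sufficiently small. By \eqref{eq:survival}, we obtain a smooth supersolution with $|u|\le1$ in $B_1$ whose Hessian has the eigenvalue $-\rho^N$ on a subset of $B_{1/2}$ of measure at least $\frac12\rho^{-qN}|B_{1/2}|$. On that subset $\ThetaU_u\ge\rho^N$. Letting $N\to\infty$ shows that \eqref{eq:strong} fails for every exponent larger than $q$.
\end{proof}

\begin{remark}[Large ellipticity ratio]
It is shown in \cite[Proposition~6.3]{NT26} that $\underline p_n(\kappa)\sim n(n-1)^n\kappa^{1-n}$ as $\kappa\to\infty$. By Theorem~\ref{thm:sharp}, the same is true of $\eps_n(\kappa)$. The order $\kappa^{1-n}$ was conjectured by Mooney \cite[Section~2]{Mooney}.
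\end{remark}

\end{document}
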